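\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\cg}{\mathop{\rm CG}\nolimits}

\begin{document}
\title{Robinson's problem and the thinnest irreducible arrangements on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d_N$ be the largest possible minimum distance among $N$ points of the unit sphere. Robinson's problem asks whether $d_{N-1}>d_N$ for all large $N$. An elementary argument gives $d_{N-k}>d_N$ for $k\ge C\sqrt N$. We prove it for $k\ge C\sqrt N/\log N$.

We also solve the opposite extremal problem for all large $N$. The smallest minimum distance of an irreducible arrangement of $N$ points is $2\arctan\sin(\pi/\lfloor N/2\rfloor)$. It is attained only by the Archimedean prism, together with one isolated point if $N$ is odd.
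\end{abstract}

\section{Introduction}

\subsection{The Tammes problem}

For a finite set $X\subset\mathbb S^2$ let $\psi(X)$ be the least angular distance between two of its points. The {\it Tammes problem} is to find
$$d_N:=\max_{|X|=N}\psi(X).$$
The answer is known for $N\le12$ by work of Fejes T\'oth, Sch\"utte and van der Waerden, and Danzer \cite{FeT,SvdW,Dan}, for $N=24$ by Robinson \cite{Rob1}, and for $N=13,14$ by Musin and Tarasov \cite{MT1,MT2}. For large $N$, Habicht and van der Waerden \cite{HvdW} proved
\begin{equation}\label{hw}
d_N=\left(\frac{8\pi}{\sqrt3\,N}\right)^{1/2}\bigl(1+O(N^{-1/6})\bigr).
\end{equation}

\subsection{Robinson's problem}

Deleting a vertex of the octahedron or of the icosahedron does not allow the other vertices to spread out: $d_5=d_6$ and $d_{11}=d_{12}$. Robinson \cite{Rob2} conjectured that $d_{N-1}=d_N$ for only finitely many $N$; see also \cite[Section 1.6]{BMP}. So one may ask how many points must be deleted to be sure of an improvement.

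Formula \eqref{hw} shows that $O(N^{5/6})$ points are enough. It is better to delete the $O(\sqrt N)$ points near a great circle and then to expand the two hemispheres. I know of no stronger published bound. To delete fewer points one has to break most contacts along the great circle without removing either endpoint.

\subsection{Thin irreducible arrangements}

The solutions of the Tammes problem in \cite{SvdW,Dan,MT1,MT2} proceed through {\it irreducible} arrangements, in which no point can be moved away from all the points it touches. Following questions of Danzer \cite{Dan}, Musin and Tarasov \cite{MT3} asked how far from optimal such an arrangement can be. That is, they asked for
$$\delta_N:=\inf\{\psi(X):\ |X|=N,\ X\mbox{ is irreducible}\},$$
and they treated $N\le11$ by computer enumeration. Arbitrarily thin packings with the same local property were constructed in the plane by B\"or\"oczky \cite{Bor} and in the square by Kahle \cite{Kah}.

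\section{Main theorems}

All constants below are absolute, and $N$ is always sufficiently large.

\begin{thm}
There is a constant $C$ such that $d_{N-k}>d_N$ whenever $C\sqrt N/\log N\le k\le N-2$.
\end{thm}

\begin{thm}
Let $m=\lfloor N/2\rfloor$. Then
$$\delta_N=2\arctan\sin\frac{\pi}{m}.$$
An irreducible arrangement attains this value if and only if it consists of the vertices of an Archimedean $m$-gonal prism and, for odd $N$, one isolated point.
\end{thm}

Theorem 1 falls short of Robinson's conjecture, which is the case $k=1$, and neither theorem gives a new value of $d_N$. Theorem 2 is a complete answer for large $N$.

\subsection{Basic definitions}

\noindent{\bf Contacts.} Suppose $\psi(X)\ge d$. A {\it $d$-contact} is a shortest arc of length exactly $d$ joining two points of $X$. The $\psi(X)$-contacts are the edges of the {\it contact graph} $\cg(X)$.

\medskip
\noindent{\bf Irreducible arrangements.} A non-isolated vertex $x$ of $\cg(X)$ admits a {\it shift} if there are points arbitrarily close to $x$ whose distance from $X\setminus\{x\}$ exceeds $\psi(X)$. We call $X$ {\it irreducible} if no vertex admits a shift. This is the convention of \cite{SvdW,FeT,MT3}. In \cite{MT1} Danzer's flips are excluded as well; Theorem 2 does not concern that narrower class.

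\medskip
\noindent{\bf Belts.} A connected graph on $\mathbb S^2$ whose edges are non-crossing arcs of equal length is an {\it $m$-belt} if two of its faces are disjoint convex $m$-gons, every vertex lies on one of them, and every other face is a triangle with one side on these polygons or a rhombus with two sides on them.

\medskip
\noindent{\bf Lattice triangles.} Let $\Lambda\subset\mathbb R^2$ be a hexagonal lattice with minimum distance $1$. A {\it lattice triangle} is a closed equilateral triangle with vertices in $\Lambda$ and sides parallel to minimal vectors of $\Lambda$.

\subsection{Main lemmas}

\begin{lemma}
There are a set $Z\subset\mathbb S^2$ and a great circle $E$ such that
$$|Z|\ge N-O(\sqrt N/\log N),\qquad \psi(Z)\ge d_N,$$
and no $d_N$-contact of $Z$ meets $E$.
\end{lemma}

\begin{lemma}
Let $X$ be irreducible, $|X|=N$, $m=\lfloor N/2\rfloor$, and $\psi(X)<2\pi/m$. Then $\cg(X)$ consists of an $m$-belt and, for odd $N$, one isolated vertex.
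\end{lemma}

\begin{proof}[Proof of Theorem 1]
Each $d_N$-contact of $Z$ lies in one of the two open hemispheres bounded by $E$. Move each endpoint of a contact along its meridian, multiplying its distance $\theta$ from the pole of its hemisphere by $1+\tau$.

For small $\tau>0$ the new points stay in these hemispheres. The inverse map has principal stretches $1/(1+\tau)<1$ and $\sin\theta/\sin((1+\tau)\theta)<1$. Since a hemisphere is convex, every contact becomes strictly longer. All other distances remain greater than $d_N$ if $\tau$ is small enough. Hence $d_{|Z|}>d_N$, and the theorem follows because the sequence $d_N$ is non-increasing.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Put $\delta=2\arctan\sin(\pi/m)<2\pi/m$. Place two regular $m$-gons one above the other at latitudes $\pm\delta/2$. Their sides have length $\delta$, because $\sin(\delta/2)=\cos(\delta/2)\sin(\pi/m)$. This is the Archimedean prism. All angles of its contact graph are less than $\pi$, so it is irreducible. For odd $N$ we add a pole. Thus $\delta_N\le\delta$.

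Conversely, let $X$ be irreducible with $d=\psi(X)\le\delta$. By Lemma 2, $\cg(X)$ contains an $m$-belt. If the belt has $t$ triangles and $r$ rhombi, then $t+2r=2m$.

Let $A_k(d)$ be the area of the convex regular spherical $k$-gon with side $d$. Among convex spherical $k$-gons of a given perimeter, the regular one alone has the largest area (see \cite{FeT}). In particular $2A_3(d)<A_4(d)$, since two triangles form a rhombus that is not a square. Adding the areas of the faces gives
$$4\pi\le 2A_m(d)+mA_4(d)\le 2A_m(\delta)+mA_4(\delta)=4\pi .$$
The functions $A_k$ are strictly increasing. Therefore $d=\delta$, there are no triangles, and every face is regular. So the belt is the prism.
\end{proof}

Theorem 2 also shows how bad a local solution of the Tammes problem can be.

\begin{cor}
The infimum of the values of $\psi$ at its local maxima on $(\mathbb S^2)^N$ lies between $2\arctan\sin\frac{\pi}{m}$ and $2\arctan\bigl(2\sin\frac{\pi}{2m}\bigr)$. Hence it equals $2\pi/m+O(N^{-3})$.
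\end{cor}

\begin{proof}
Starting from a local maximum, perform very small shifts as long as possible. Each shift removes contacts, and by local maximality some contact survives. We reach an irreducible set with the same value of $\psi$, which gives the lower bound.

The upper bound is the edge length of the Archimedean $m$-gonal antiprism. We check by the usual stress argument that the antiprism is a local maximum. Otherwise there are better arrangements converging to it. Rotate each to be as close to the antiprism as possible and normalize the displacements. In the limit we get a nonzero velocity field, orthogonal to the rotations, which shortens no edge to first order.

At each vertex, the unit tangents of the two polygon edges add up to a vector pointing toward the nearer pole. Those of the other two edges add up to a vector pointing the opposite way. So a combination of all edge lengths with positive weights is stationary, and no edge changes to first order. The triangles form a connected strip, so the field is a rotation, a contradiction. For odd $N$ we again add a pole.
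\end{proof}

\section{Properties of dense arrangements}

\subsection{Loosening the hexagonal lattice}

It is known that a small cluster of vacancies can destroy the rigidity of the hexagonal packing (compare \cite{STS}). We need to know how much room it creates at a given distance.

\begin{prop}\label{loose}
Let $\Delta$ be a lattice triangle of side $L=2^j$. One can delete three points of $\Lambda\cap\Delta$, and move each of the other points of $\Lambda\cap\Delta$ by at most $1/16$, so that every moved point is at distance at least $1+2^{-12L}$ from all other points. The points outside $\Delta$ stay fixed.
\end{prop}

\begin{proof}
We prove this by induction on $j$, with the larger gap
$$a_j:=2^{-12\cdot2^j+j+9}.$$
Thus $a_0=1/8$ and $a_{j+1}=a_j^2/2^{j+8}$. For $j=0$ we delete the three vertices of $\Delta$, and no point is moved.

Let $\Delta$ have side $2^{j+1}$. Give the points of $\Lambda$ integer coordinates $(p,q,r)$ with $p+q+r=2^{j+1}$, so that $\Delta=\{p,q,r\ge0\}$. Apply the induction hypothesis to the medial triangle $\{p,q,r\le2^j\}$. The rest of $\Lambda\cap\Delta$ consists of three corner blocks, given by $p>2^j$, $q>2^j$ and $r>2^j$. Points of different blocks are not neighbors in $\Lambda$.

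Put $h=a_j/4$. Translate the block $p>2^j$ by the vector $v$ of length $h$ that is perpendicular to the side $p=0$ and points toward it. Then dilate the block about one of its points by the factor $1+a_{j+1}$. The dilation moves each point by at most $2^ja_{j+1}=h^2/16$. Treat the other two blocks in the same way. Each point of a block has moved by less than $1/16$.

Let $x$ belong to the first block and let $y$ be another point. There are four cases.
\begin{enumerate}
\item If $y$ is in the same block, their new distance is at least $1+a_{j+1}$.
\item If $y$ comes from the medial triangle, their new distance is at least $1+a_j-h-h^2/16\ge1+a_{j+1}$.
\item Suppose $y\notin\Delta$ is a neighbor of $x$ in $\Lambda$. The step from $x$ to $y$ lowers $q$ or $r$, so it does not lower $p$. Hence $\langle y-x,v\rangle\le0$, and the new distance is at least $\sqrt{1+h^2}-h^2/16\ge1+h^2/4\ge1+a_{j+1}$.
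\item Otherwise their distance was at least $\sqrt3$, and it is now at least $\sqrt3-1/8$.
\end{enumerate}
Distances not involving a block have not changed in this step. This completes the induction.
\end{proof}

\subsection{Local structure of optimal arrangements}

Put
$$d=d_N,\qquad c=2\sin(d/2),\qquad \eta=N^{-1/12}.$$
Take an optimal arrangement of $N$ points and extend it to a maximal set $Y$ with $\psi(Y)\ge d$. Every point of the sphere is then at distance less than $d$ from $Y$.

Triangulate the faces of the convex hull of $Y$. This gives $2|Y|-4$ plane triangles, whose radial projections tile the sphere. The next proposition is a stability version of Fejes T\'oth's area argument \cite{FeT}.

\begin{prop}\label{good}
All but $O(N^{11/12})$ of these triangles have all three sides of length $(1+O(\eta))c$.
\end{prop}

\begin{proof}
The plane of a triangle cuts off a cap with no point of $Y$ in its interior. The angular radius of this cap is less than $d$, so the circumradius of the triangle is less than $\sin d<c$. Its sides are at least $c$. Hence all its angles exceed $30^\circ$, and its largest angle $\theta$ lies between $60^\circ$ and $120^\circ$. If $a,b$ are the two shorter sides, its area is
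$$\tfrac12ab\sin\theta\ge S:=\tfrac{\sqrt3}{4}c^2 .$$

The surface area of the hull is at most $4\pi$, and $4\pi-(2N-4)S=O(N^{-1/6})$ by \eqref{hw}. So only $O(N^{11/12})$ triangles have area greater than $(1+\eta)S$. Call these {\it large}.

In a triangle that is not large we have $a,b\le(1+\eta)c$, and $\theta$ is within $O(\eta)$ of $60^\circ$ or of $120^\circ$. The first case is the one asserted.

In the second case, the triangle across the longest side must be large. If it were not, it would have the same shape up to $O(\eta)$ and the same longest side. Its third vertex would then be at distance $o(d)$ from the center of the empty cap of the first triangle, whose radius is $(1-o(1))d$. This is impossible. A large triangle has only three sides, so the second case occurs $O(N^{11/12})$ times.
\end{proof}

Call the projections of the exceptional triangles {\it bad}. The {\it chart} at $o\in\mathbb S^2$ is the system of normal coordinates at $o$, with $c$ as the unit of length.

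\begin{prop}\label{chart}
Let $10\le K\le\log^2N$, and suppose that no bad triangle comes within distance $2Kc$ of $o$. Then there is a hexagonal lattice $\Lambda$, suitably placed in the chart at $o$, with the following property. In the disc of radius $K$, every point of $Y$ is within $O(K^2\eta)$ of a point of $\Lambda$, and every point of $\Lambda$ is within $O(K^2\eta)$ of a point of $Y$.
\end{prop}

\begin{proof}
In the disc of radius $2K$ the chart distorts distances by a factor $1+O(K^2d^2)=1+O(\eta)$. So each triangle there is a unit equilateral triangle up to an error $O(\eta)$.

Choose $\Lambda$ to match a triangle containing $o$. Any triangle meeting the disc of radius $K$ is joined to this one by a chain of $O(K)$ triangles, in which consecutive triangles share a side. Each step changes the error in direction by $O(\eta)$. So directions are correct to $O(K\eta)$ and positions to $O(K^2\eta)$.

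Thus each of these triangles is within $O(K^2\eta)$ of a unit triangle of $\Lambda$. Since they cover the disc, every lattice point in it is approximated.
\end{proof}

\section{Proof of Lemma 1}

\begin{proof}
We keep the notation of Section 3.2. Let $L$ be the power of $2$ with
$$\tfrac1{600}\log_2N<L\le\tfrac1{300}\log_2N,$$
and put $K=2L^2$. Then $2^{-12L}\ge N^{-1/25}$, and so
\begin{equation}\label{gap}
K^2\eta=o(2^{-12L}).
\end{equation}

\medskip
\noindent{\bf 4.1. The great circle.} Divide a great circle into $J=\lceil2\pi/(L^2c)\rceil$ equal arcs. Call an arc {\it bad} if its midpoint is within distance $2Kc$ of a bad triangle, and {\it good} otherwise.

By Proposition \ref{good}, the points within distance $2Kc$ of a bad triangle cover an area $O(K^2\eta)$, which is $o(1/L)$. Averaging over rotations, we find a divided great circle $E$ with at most $J/L$ bad arcs.

\medskip
\noindent{\bf 4.2. Triangles along a good arc.} In the chart at its midpoint, a good arc is a segment of length between $L^2/2$ and $L^2$. Let $\Lambda$ be the lattice of Proposition \ref{chart}. Choose minimal vectors $e_1,e_2$ of $\Lambda$ at an angle of $60^\circ$ whose closed cone contains the direction of the segment.

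Start at the point $p$ of the segment at distance $3L$ from its initial end. Choose $x\in\Lambda$ with $p\in x+[0,1]e_1+[0,1]e_2$, and take the lattice triangle with vertices
$$x,\qquad x+Le_1,\qquad x+Le_2 .$$
From $p$ the segment runs inside this triangle for a length at least $L/2$, and it leaves through the side opposite $x$. Go a further distance $10$ along the segment and repeat. Stop when the new starting point is within $3L$ of the final end.

Each triangle lies beyond the line of the exit side of the previous one, at distance at least $10\cos30^\circ-2>3$ from that line. So the triangles are more than $3$ apart. Each is within $L$ of its starting point, so triangles belonging to different arcs are also far apart on the sphere.

We have used $O(L)$ triangles. The part of the arc that they leave uncovered consists of $O(L)$ intervals of total length $O(L)$ in the chart.

\medskip
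\noindent{\bf 4.3. Changing the arrangement.} For each of these triangles $\Delta$, remove the points of $Y$ that correspond to $\Lambda\cap\Delta$. In their place insert the moved points given by Proposition \ref{loose}. This loses three points per triangle.

In the chart, an inserted point is at distance at least $1+2^{-12L}-O(K^2\eta)$ from every other point. The distortion of the chart is $1+O(\eta)$, and $d/c=1+O(d^2)$. By \eqref{gap}, an inserted point is therefore at spherical distance greater than $d$ from every other point.

Hence the new set has minimum distance at least $d$, and each of its $d$-contacts joins two unchanged points of $Y$. Near $\Delta$, such a contact is within $o(1)$ of a unit edge of $\Lambda$ with both ends outside $\Delta$. That edge is at distance at least $\sqrt3/2$ from $\Delta$. So no contact meets any of the triangles.

\medskip
\noindent{\bf 4.4. The remaining contacts.} A contact can now meet $E$ only in a bad arc or in the uncovered part of a good arc. Delete all points within distance $d$ of these parts of $E$, and call the resulting set $Z$. No $d$-contact of $Z$ meets $E$.

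We have lost $O(L)$ points for each good arc and $O(L^2)$ points for each bad arc. The total loss is
$$J\cdot O(L)+\frac JL\cdot O(L^2)=O\Bigl(\frac1{Lc}\Bigr)=O\Bigl(\frac{\sqrt N}{\log N}\Bigr).$$
Since $|Y|\ge N$, the lemma follows.
\end{proof}

\section{Proof of Lemma 2}

\begin{proof}
Now let $d=\psi(X)$. Since $N\le2m+1$ and $md<2\pi$, we have
\begin{equation}\label{few}
Nd\le4\pi+d .
\end{equation}
Let $G$ be a connected component of $\cg(X)$ that has an edge. We use the following standard facts \cite{Dan}, \cite[Chap.~VI]{FeT}. The edges of $G$ do not cross. Every angle between consecutive edges at a vertex is greater than $\pi/3$, and it is less than $\pi$ because there is no shift. So every vertex has degree $3$, $4$ or $5$, and the faces of $G$ are convex polygons. There are fewer than $2N$ faces.

A convex polygon has perimeter $p<2\pi$ and area $A<2\pi$. Its exterior angles add up to $2\pi-A$, and the isoperimetric inequality gives
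\begin{equation}\label{iso}
p^2\ge A(4\pi-A)\ge2\pi A .
\end{equation}

\medskip
\noindent{\bf 5.1. Two faces are almost hemispheres.} Call an angle of a face {\it flat} if it exceeds $5\pi/6$. A vertex carries at most one flat angle, and a face has fewer than $12$ angles that are not flat. For a face $F$ of perimeter $p_F$ put $q_F=\max(p_F-12d,0)$. Counting flat angles and using \eqref{few}, we get
$$\sum_Fq_F\le Nd\le4\pi+d .$$

The areas of the faces add up to $4\pi$, so $\sum p_F^2\ge8\pi^2$ by \eqref{iso}. Also $p_F^2\le q_F^2+24dq_F+144d^2$, and the last two terms sum to $O(d)$ over all faces. Therefore
$$\sum_Fq_F^2\ge8\pi^2-O(d),\qquad\sum_Fq_F(2\pi-q_F)=O(d).$$

All terms of the last sum are non-negative. Hence the faces with $q_F\le\pi$ satisfy $\sum q_F=O(d)$, and every other face has $q_F=2\pi-O(d)$. The bounds on $\sum q_F$ and $\sum q_F^2$ show that there are exactly two faces of the latter kind. Call them $F_1$ and $F_2$. By \eqref{iso} the other faces have total area $O(d)$, so $F_1$ and $F_2$ each have area $2\pi-O(d)$.

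\medskip
\noindent{\bf 5.2. Both are $m$-gons.} The exterior angles of $F_i$ add up to $O(d)$. In particular all angles of $F_1$ and $F_2$ are flat, so these faces have no common vertex.

Let $F_i$ have $m_i$ sides. The first inequality in \eqref{iso} gives
$$2\pi-O(d^2)\le m_id<2\pi .$$
Since $d$ is small, $m_1=m_2$. Since $(m-1)d<2\pi-d$, we have $m_i\ge m$. Finally $m_1+m_2\le N\le2m+1$, and thus $m_1=m_2=m$. At most one point $z$ of $X$ is not a vertex of $F_1$ or $F_2$.

\medskip
\noindent{\bf 5.3. The extra point is isolated.} Each vertex of $F_i$ has an edge that is not a side of $F_i$. This edge cannot end at another vertex of $F_i$, since by convexity it would then pass through $F_i$. So it ends at $z$ or on the other polygon. In the latter case we call it a {\it rung}.

Suppose that $z$ is not isolated, for a sequence of arrangements with $N\to\infty$. Magnify the sphere about $z$ by the factor $1/d$ and pass to a convergent subsequence. The boundary of $F_i$ has total turning $O(d)$ and length less than $2\pi$. So if it stays at bounded distance from $z$ after magnification, it converges to a single straight line, with vertices at unit spacing.

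This applies to a polygon containing a neighbor of $z$. All but at most five vertices of that polygon have rungs. So it applies to the other polygon too, and the two lines are parallel and at distance at most $1$. The faces $F_1,F_2$ converge to the two outer half-planes, and $z$ lies in the strip between them.

But every point of this strip is within $\sqrt{1/4+1/4}<1$ of a vertex on one of the lines. This contradicts $\psi(X)=d$. Hence $z$, if it exists, is isolated.

\medskip
\noindent{\bf 5.4. The faces between the polygons.} Every vertex of $F_1$ and $F_2$ now has a rung. The rungs do not cross, so they divide the annulus between $F_1$ and $F_2$ into faces, each bounded by two consecutive rungs and at most one side of each polygon. These faces are triangles and rhombi. Thus $G$ is an $m$-belt.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bor} K. B\"or\"oczky, \"Uber stabile Kreis- und Kugelsysteme, {\it Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 7 (1964), 79--82.
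\bibitem{BMP} P. Brass, W. Moser and J. Pach, {\it Research Problems in Discrete Geometry}, Springer, 2005.
\bibitem{Dan} L. Danzer, Finite point-sets on $S^2$ with minimum distance as large as possible, {\it Discrete Math.} 60 (1986), 3--66.
\bibitem{FeT} L. Fejes T\'oth, {\it Lagerungen in der Ebene, auf der Kugel und im Raum}, 2nd ed., Springer, 1972.
\bibitem{HvdW} W. Habicht and B. L. van der Waerden, Lagerung von Punkten auf der Kugel, {\it Math. Ann.} 123 (1951), 223--234.
\bibitem{Kah} M. Kahle, Sparse locally-jammed disk packings, {\it Ann. Comb.} 16 (2012), 773--780.
\bibitem{MT1} O. R. Musin and A. S. Tarasov, The strong thirteen spheres problem, {\it Discrete Comput. Geom.} 48 (2012), 128--141.
\bibitem{MT2} O. R. Musin and A. S. Tarasov, The Tammes problem for $N=14$, {\it Exp. Math.} 24 (2015), 460--468.
\bibitem{MT3} O. R. Musin and A. S. Tarasov, Extremal problems of circle packings on a sphere and irreducible contact graphs, {\it Proc. Steklov Inst. Math.} 288 (2015), 117--131.
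\bibitem{Rob1} R. M. Robinson, Arrangement of 24 points on a sphere, {\it Math. Ann.} 144 (1961), 17--48.
\bibitem{Rob2} R. M. Robinson, Finite sets of points on a sphere with each nearest to five others, {\it Math. Ann.} 179 (1969), 296--318.
\bibitem{SvdW} K. Sch\"utte and B. L. van der Waerden, Auf welcher Kugel haben 5, 6, 7, 8 oder 9 Punkte mit Mindestabstand Eins Platz?, {\it Math. Ann.} 123 (1951), 96--124.
\bibitem{STS} F. H. Stillinger, H. Sakai and S. Torquato, Lattice-based random jammed configurations for hard particles, {\it Phys. Rev. E} 67 (2003), 031107.
\end{thebibliography}

\end{document}
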